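# Three transitions to chaos and strange attractors in active particle memristive neurons: a proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** An active particle memristor with a parallel capacitor and a series inductor forms a four-dimensional artificial neuron. Simulations by Quan *et al.* indicate type-I intermittency, transient chaos and period doubling in one such circuit. We prove that all three occur for every sufficiently large inductance. This holds for their device at any sufficiently small capacitance, and for every device at any sufficiently large capacitance. We also prove that the doubling cascade has Feigenbaum's rate and that strange attractors exist for a set of bias voltages of positive measure. The proof reduces the circuit to the map $H\mapsto H+c-\ln H$, where $c$ is a rescaled bias, and gives an asymptotic formula for the voltages at which chaos appears.

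## I. Introduction

Memristors store information in a resistance that depends on the history of the applied signal [1]. In diffusive memristors this memory is carried by moving particles, which makes them natural components for artificial neurons [2]. To operate such a neuron near the onset of chaos, one needs to know which devices can become chaotic and at what bias.

Recently Quan, Marchesoni, Li, Mazza and Savel'ev [3] studied a neuron whose memristor contains a self-propelled Janus particle. By numerical integration for one device and one circuit, they found type-I intermittency, transient chaos and period doubling. We know of no proof of chaos in this model.

The closest analytical work concerns bursting in excitable membranes. Terman [4] showed that slow drift across a homoclinic bifurcation of a fast subsystem can produce horseshoes. Medvedev [5] described the associated period doublings and chaos by one-dimensional maps. We use the same mechanism, with the inductor current as the slow variable. The logarithmic passage time is familiar from separatrix maps [6], and our estimates use the exponential dichotomy methods of Palmer and Lin [7]. The rescaling of periodic windows follows Yorke *et al.* [8].

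Here we establish the required homoclinic loop for the active particle memristor and derive an explicit limit of the return map, with error bounds. The convergence holds in a complex domain. This allows us to apply the renormalization and rank-one attractor theories to the full four-dimensional flow.

Section II recalls the model. Section III states the theorem, derives the return map, and then treats intermittency, transient chaos, period doubling and strange attractors. Section IV discusses the scope of the result.

## II. Model

Let $x\in(-1,1)$ be the particle position, $\theta$ its orientation, $V$ the memristor voltage and $I$ the inductor current. Writing $E,L,C$ for $V_{ext},L_{ext},C_{ext}$, the model of Ref. [3] is

$$
\dot x=v_0\cos\theta-U'(x),\qquad \dot\theta=f(V),\qquad C\dot V=I-\frac{V}{R(x)},\qquad L\dot I=E-V, \tag{1}
$$

where

$$
U=U_0\Big[\Big(\frac{\sigma}{1+x}\Big)^{12}+\Big(\frac{\sigma}{1-x}\Big)^{12}\Big],\qquad R=R_0\cosh\frac x\lambda,\qquad f=\omega_0\tanh\frac{V-V^*}{\alpha V^*}. \tag{2}
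$$

A *device* is any choice of the positive constants $v_0,\omega_0,\alpha,V^*,R_0,\lambda,U_0,\sigma$. We put $G=1/R$, note that $U''>0$, and define $x_m$ by $U'(x_m)=v_0$.

The symmetry $(x,\theta)\mapsto(-x,\theta+\pi)$ preserves Eq. (1) and all electrical quantities. We identify states related by it, and periods refer to the identified system.

For small capacitance we assume that $\alpha^2\ge1/3$ and that some $x_0\in(0,1)$ satisfies

$$
x_0\le \frac{v_0}{\omega_0},\qquad \pi U'(x_0)<\omega_0\int_0^{x_0}\tanh\frac{\cosh(x/\lambda)-1}{\alpha}\,dx. \tag{3}
$$

We call such a device *thin-walled*, since Eq. (3) holds whenever $\sigma$ is small enough.

The device of Ref. [3] has $\lambda=0.12$, $\sigma=0.05$ and all other constants equal to 1. It is thin-walled: for $x_0=1/2$, $U'(x_0)<2.4\times10^{-11}$, while the integral exceeds $\frac14\tanh(\cosh2-1)>0.24$.

## III. Results and Discussion

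Equation (1) has no equilibrium when $E\neq V^*$ [3]. Boundedness of trajectories, checked numerically in Ref. [3], holds for all parameters. Indeed, $|x|$ decreases when $|x|>x_m$. With $y=V-E$,

$$
\frac{d}{dt}\Big[\frac{Cy^2+LI^2}{2}-\beta CyI\Big]=-\Big(G-\frac{\beta C}{L}\Big)y^2-\beta I^2+\beta GyI+GE(\beta I-y).
$$

The conductance $G$ lies between two positive constants. For small $\beta>0$, the bracket is positive definite and the quadratic part of its derivative is uniformly negative definite. Hence there is a compact absorbing set.

Our main result describes the dynamics just above the threshold $V^*$.

**Theorem.** *Fix either a thin-walled device and a sufficiently small $C$, or an arbitrary device and a sufficiently large $C$. There are constants $\mu,M,Q>0$ with the following properties. Let $\Lambda\sim\ln L$ be the large root of $e^\Lambda/\Lambda=L/(MQ)$, and write the bias as*

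$$
E=V^*+\frac{\mu Q}{\Lambda}\Big(1+\frac c\Lambda\Big). \tag{4}
$$

*(a) In suitable affine coordinates $(H,Y)\in\mathbb R\times\mathbb R^2$ on a Poincaré section, the return map satisfies*

$$
P(H,Y)=\big(F_c(H),0\big)+O(1/\Lambda),\qquad F_c(H)=H+c-\ln H, \tag{5}
$$

*as $L\to\infty$. The estimate holds with all derivatives for $H>0$, $Y$ and $c$ in compact sets.*

*(b) Periodic spiking loses stability in a supercritical period doubling at $c=-\ln2+O(1/\Lambda)$. For $c$ in any compact subset of $(-\infty,-0.99]$ and $L$ large, $P$ has an invariant set with topological entropy at least $\ln\frac{1+\sqrt5}{2}$.*

*(c) Given $N$, for every sufficiently large $L$ there are $N$ disjoint bias intervals, each containing all four regimes below. Each regime occurs inside a trapping region.*

1. ***Type-I intermittency.*** *A periodic orbit disappears in a nondegenerate saddle-node bifurcation at a bias $E_c$. For $E$ slightly above $E_c$, almost every orbit in the region has infinitely many laminar phases. The longest possible phases last $(K+o(1))(E-E_c)^{-1/2}$, with $K>0$. On an invariant set of positive entropy, all laminar phases have this duration and are separated by bursts of bounded duration.*

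2. ***Transient chaos.*** *For an interval of biases, a hyperbolic set of positive entropy coexists with a stable periodic orbit that attracts almost every point of the region. The volume of initial states not yet captured by this orbit decays exponentially in time.*

3. ***Period doubling.*** *Stable periodic orbits undergo an infinite cascade of doublings at biases $E_k\to E_\infty$. Moreover, $|E_k-E_\infty|^{1/k}\to1/\delta_F$, where $\delta_F=4.669\ldots$ is Feigenbaum's constant.*

4. ***Strange attractors.*** *For a set of biases of positive Lebesgue measure, the flow has an ergodic Sinai–Ruelle–Bowen (SRB) measure with Lyapunov exponents of signs $(+,0,-,-)$. It describes the time averages of a set of initial states of positive volume.*

### The loop at fixed current

Freeze $I$ and put $z=(x,\theta,V)$. For a reference current $I_h$, the first three equations of Eq. (1) read

$$
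\dot z=\Phi(z)+(I-I_h)\,b,\qquad b=(0,0,1/C). \tag{6}
$$

Suppose that at $I=I_h$ there is an orbit $\gamma(t)$ homoclinic to a saddle $z_*$ with one unstable eigenvalue $\mu$. Normalize the unstable eigenvector by $\gamma(t)=z_*+e^{\mu t}e_u+O(e^{2\mu t})$ as $t\to-\infty$.

Put $A(t)=D\Phi(\gamma(t))$. Let $\psi$ be the solution of $\dot\psi=-A^{T}\psi$ that decays as $t\to+\infty$, with $e^{\mu t}\psi\cdot e_u\to1$. The product $\psi\cdot\dot\gamma$ is constant and therefore zero, so $\psi$ also decays exponentially as $t\to-\infty$. With $u(z)=V-V^*$, define

$$
M=\int_{-\infty}^{\infty}\psi\cdot b\,dt,\qquad Q=\int_{-\infty}^{\infty}u(\gamma(t))\,dt. \tag{7}
$$

The second integral converges because every equilibrium of Eq. (6) has $V=V^*$. The first is the Melnikov integral. Thus $M>0$ means that increasing $I$ splits the loop at nonzero speed, toward the side on which orbits repeat it.

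We call the loop *admissible* if $M>0$, $Q>0$, and both stable eigenvalues have real part less than $-\mu$.

**Lemma 1.** *An admissible loop exists under either hypothesis of the theorem.*

*Proof for small $C$.* At $C=0$ we have $V=IR(x)$ and the planar system

$$
\dot x=v_0\cos\theta-U'(x),\qquad \dot\theta=h(x):=f(IR(x)). \tag{8}
$$

Write $I=V^*/R(r)$ with $0<r<x_m$, and put $\phi=\arccos[U'(r)/v_0]$. Then $h<0$ for $|x|<r$ and $h>0$ for $|x|>r$. The Jacobian has trace $-U''$ and determinant $v_0h'\sin\theta$. Hence $(r,\phi)$ is a sink, while $(r,-\phi)$ and $(-r,\pi-\phi)$ are saddles identified by the symmetry.

*Step 1: the possible fates of a separatrix.* Follow the unstable branch of $(r,-\phi)$ on which $x$ and $\theta$ increase. It stays in $x<x_m$. At any zero of $\dot x$,

$$
\ddot x=-v_0h(x)\sin\theta. \tag{9}
$$

The branch therefore first turns at some $x_1>r$, with $0<\theta<\pi/2$ and $\ddot x<0$. Call the subsequent arc on which $\dot x<0$ and $x>-r$ the return leg.

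On this leg $\theta>0$, since $\dot x>0$ at $\theta=0$. Also $\theta<\pi+\phi$. To see this, note that $\int_r^xh-v_0\sin\theta$ starts at $v_0\sin\phi$ and has derivative $-hU'<0$ while $x>r$. Afterwards $\theta$ decreases.

For $\pi\le\theta<\pi+\phi$ and $x\ge-r$ we have $\dot x<0$. Together with Eq. (9), this leaves three possibilities for the leg:

- (A) It crosses $x=-r$ with $\dot x<0$.
- (B) It turns in $|x|<r$ with $\ddot x>0$, or it tends to the sink.
- (C) It tends to the saddle $(-r,\pi-\phi)$.

Cases A and B are open in $r$. If both occur, connectedness gives an $r$ in case C.

*Step 2: case B occurs for $r$ near $x_m$.* While $x>r$, the speed on the return leg grows at rate at most $v_0\omega_0$. At $x=r$ we therefore have $\dot x^2\le2v_0\omega_0(x_m-r)$. For $r$ near $x_m$ this gives $v_0\cos\theta=U'(r)+\dot x>0$. From then on $0<\theta<\pi/2$, so the leg cannot reach $x=0$.

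*Step 3: case A occurs for small $r$.* Put $p_0=U'(x_0)$. Equation (3) gives $\pi p_0<\omega_0x_0\le v_0$. Let

$$
\theta_0=\arccos(p_0/v_0)\ge\frac\pi2-\frac{\pi p_0}{2v_0}.
$$

If $x_1\le x_0$, the outgoing leg includes all angles $|\theta|\le\theta_0$. Since $\dot\theta\le\omega_0$,

$$
x_1-r\ge\frac1{\omega_0}\int_{-\theta_0}^{\theta_0}(v_0\cos\theta-p_0)\,d\theta\ge\frac{2v_0-\pi p_0}{\omega_0}>x_0,
$$

a contradiction.

The return leg thus passes $x_0$, and there $\theta>\theta_0$. On $[r,x_0]$ its speed is less than $2v_0$. It reaches $x=r$ with

$$
\theta\ge\frac\pi2+\frac1{2v_0}\Big(\int_r^{x_0}h\,dx-\pi p_0\Big).
$$

By Eq. (3), this exceeds $\pi/2+d$ for a fixed small $d>0$ and all small $r$.

Since $\phi\to\pi/2$ as $r\to0$, cases B and C would require $\theta$ to fall through $[\pi/2+d/2,\pi/2+d]$. This takes time at least $d/(2\omega_0)$, at a speed bounded away from zero. It cannot happen within a strip of width $2r\to0$. Hence case A occurs, and a loop exists.

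*Step 4: the sign of $M$.* For Eq. (8), $\psi$ is a positive multiple of $e^{\int_0^tU''}(\dot\theta,-\dot x)$. The sign is correct because the loop arrives with $\dot x,\dot\theta<0$, while the repeating branch leaves with $\dot x<0<\dot\theta$. The Melnikov integral is therefore a positive multiple of

$$
-\int e^{\int_0^tU''}\,\partial_Ih(x)\,\dot x\,dt .
$$

The factor $\partial_Ih=Rf'(IR)$ is positive and depends only on $x$. Every $x$ visited on the outgoing leg is revisited on the return leg, with a larger weight because $U''>0$. Hence $M>0$.

*Step 5: the sign of $Q$.* Put $y=(V-V^*)/(\alpha V^*)$. Then $\dot\theta=\omega_0\tanh y$, and $y>-\sqrt3$ because $V>0$. Along the loop, $\theta$ decreases by some $\Delta<2\phi<\pi$ and increases by $\pi+\Delta$.

For $y\ge0$ we have $y\ge\tanh y$. For $-\sqrt3<y<0$ we have $|y|\le(1+y^2/3)|\tanh y|\le2|\tanh y|$. Thus

$$
\omega_0\int y\,dt\ge(\pi+\Delta)-2\Delta>0.
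$$

*Step 6: positive $C$.* By Fenichel's theorem [9], for small $C$ Eq. (6) has an attracting invariant surface near $V=IR(x)$. The flow on it is $C^2$-close to Eq. (8), including its dependence on $I$. The transversally split loop persists, and so does $Q>0$. The stable manifold of the saddle contains the fast direction and cuts the surface transversally. Hence $M>0$ also holds in three dimensions.

*Proof for large $C$.* Put $V=V^*+C^{-1/2}y$ and use the time $t'=C^{-1/2}t$. Now $x$ is fast and relaxes to $\chi(\theta)=(U')^{-1}(v_0\cos\theta)$. The limiting system is

$$
\frac{d\theta}{dt'}=ky,\qquad \frac{dy}{dt'}=I-V^*G(\chi(\theta)),\qquad k=\frac{\omega_0}{\alpha V^*}.
$$

This is a pendulum with constant torque. The function $G\circ\chi$ has period $\pi$, with positive derivative on $(0,\pi/2)$ and negative derivative on $(\pi/2,\pi)$.

Let $I_0$ be the mean of $V^*G\circ\chi$. At $I=I_0$ the potential is periodic, with one nondegenerate maximum per period. Consecutive maxima are joined by a separatrix with $y>0$, on which $Q=\int y\,dt'=\pi/k$. For nearby $I$, the potential drops by $k\pi(I-I_0)$ between consecutive maxima, so $M>0$. Step 6 applies again, with $x$ as the fast variable.

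*The eigenvalues.* In both cases the saddle has the form $(r,-\phi,V^*)$. Its characteristic equation is

$$
s(s+k_1)(s+k_2)=k_3/C,
$$

where $k_1=U''(r)$, $k_2=G(r)/C$ and $k_3=v_0\omega_0|G'(r)|\sin\phi/\alpha$. Dividing out the positive root $\mu$ and putting $s'=s+\mu$ gives

$$
s'^2+(k_1+k_2-\mu)s'+\mu^2+k_1k_2=0.
$$

The eigenvalue condition is therefore $\mu<k_1+k_2$. It holds for small $C$ because $\mu^2\le k_3/G(r)$ and $k_2\to\infty$. It holds for large $C$ because $\mu^2\le k_3/(Ck_1)\to0$. ∎

The rest of the proof uses only the existence of an admissible loop.

### The return map: proof of (a)

Put $\varepsilon=1/L$, $\tau=\Lambda/\mu$ and $j=I-I_h$. The definition of $\Lambda$ and Eq. (4) give

$$
\frac{dj}{dt}=\eta-\varepsilon u(z),\qquad \eta=\frac{\varepsilon Q}{\tau}\Big(1+\frac{c}{\mu\tau}\Big),\qquad e^{\mu\tau}=\frac{\mu\tau}{\varepsilon MQ}. \tag{10}
$$

Choose $\nu>\mu$ such that the stable eigenvalues have real part below $-\nu$. Fix $0<\kappa<\min\{1/2,(\nu-\mu)/(2\mu)\}$.

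Since $A(t)$ converges exponentially at both ends, the equation $\dot w=A(t)w$ has propagator $O(e^{\mu(t-t')})$ for $t\ge t'$. It also has an exponential dichotomy on each half-line [7]. On $(-\infty,0]$ the unstable space is spanned by $\dot\gamma$, and we choose the stable space at $t=0$ to be $\Pi=\dot\gamma(0)^\perp$. The associated Green function $\mathcal G(t,t')$ is $O(e^{-\nu(t-t')})$ for $t'\le t$ and $O(e^{-\mu(t'-t)})$ for $t'>t$.

Our section consists of the states $(\gamma(0)+w_0,\,I_h+j)$ with small $w_0\in\Pi$. Define

$$
\hat\jmath(t;j)=j+\eta t-\varepsilon\int_0^tu(\gamma)\,dt',\qquad \xi(j)=\int_{-\infty}^0\mathcal G(0,t)\,b\,\hat\jmath(t;j)\,dt,
$$

and use the affine coordinates

$$
H=e^{\mu\tau}\int_{-\infty}^\infty(\psi\cdot b)\,\hat\jmath(t;j)\,dt,\qquad Y=\frac{\tau^2}{\varepsilon}\,[w_0-\xi(j)]. \tag{11}
$$

Note that $\partial H/\partial j=\mu\tau/(\varepsilon Q)$. Because $\psi$ annihilates $\dot\gamma$, we also have $\psi(0)\cdot\xi=\int_{-\infty}^0(\psi\cdot b)\hat\jmath\,dt$.

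Let $H,Y,c$ range over compact *complex* sets with $\operatorname{Re}H>0$. Then $w_0$ and $j$ are $O(\varepsilon)$.

*Approach to the saddle.* On $0\le t\le\tau/2$, the difference $w=z-\gamma$ satisfies

$$
\dot w=Aw+b\,j(t)+O(|w|^2),\qquad j(t)=\hat\jmath(t;j)+O\Big(\varepsilon\int_0^t|w|\Big).
$$

Here $\hat\jmath=O(\varepsilon)$ and $\varepsilon e^{\mu\tau/2}\to0$. Variation of constants gives $w=O(\varepsilon e^{\mu t})$, and then $w=w_1+O(\varepsilon^2e^{2\mu t})$, where $\dot w_1=Aw_1+b\hat\jmath$ and $w_1(0)=w_0$.

The growing homogeneous solution is $e^{\mu t}e_u+O(1)$, and its coefficient is obtained by pairing with $\psi$. The dichotomy on $[0,\infty)$ thus gives $w_1=\ell e^{\mu t}e_u+O(\varepsilon)$, where

$$
\ell=\psi(0)\cdot w_0+\int_0^\infty(\psi\cdot b)\hat\jmath\,dt=e^{-\mu\tau}[H+O(1/\tau)].
$$

Define $s$ by $\ell=e^{-\mu(\tau+s)}$, so that $\mu s=-\ln H+O(1/\tau)$. We obtain

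$$
z(\tau/2)=z_*+e^{-\mu(\tau/2+s)}e_u+O(\varepsilon\tau+e^{-\nu\tau/2}).
$$

*Departure from the saddle.* Flow for the bounded complex time $s$. The forcing and the nonlinear terms contribute $O(\varepsilon)$, so

$$
z(\tau/2+s)=\gamma(-\tau/2)+O(\varepsilon^\kappa e^{-\mu\tau/2}).
$$

The propagator bound now yields $z(\tau+s+t)=\gamma(t)+O(\varepsilon^\kappa e^{\mu t})$ for $-\tau/2\le t\le0$. By transversality, the orbit returns to the section at a time

$$
t_R=\tau+s+O(\varepsilon^\kappa),\qquad\text{with}\qquad \int_0^{t_R}u\,dt=Q+O(\varepsilon^\kappa). \tag{12}
$$

Denote values at the return by a bar. Equations (10) and (12) give

$$
\bar\jmath-j=\eta t_R-\varepsilon Q+O(\varepsilon^{1+\kappa})=\frac{\varepsilon Q}{\mu\tau}\,[c+\mu s+O(1/\tau)].
$$

Multiplying by $\partial H/\partial j$ proves $\bar H=H+c-\ln H+O(1/\tau)$.

*The transverse coordinates.* Now put $w(t)=z(t_R+t)-\gamma(t)$ on $[-\tau/2,0]$. We know that $w=O(\varepsilon^\kappa e^{\mu t})$ and $j(t_R+t)=\hat\jmath(t;\bar\jmath)+O(\varepsilon^{1+\kappa})$. Since $w(0)\in\Pi$,

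$$
w(t)=\mathcal G(t,-\tfrac\tau2)\,w(-\tfrac\tau2)+\int_{-\tau/2}^0\mathcal G(t,t')\big[b\,j(t_R+t')+O(|w|^2)\big]dt'.
$$

Because $\nu>\mu$, the integral operator is uniformly bounded in the supremum norm with weight $m(t)=\varepsilon+\varepsilon^\kappa e^{-\mu(\tau+t)}$. The quadratic term is $O(\varepsilon^\kappa|w|)$ and can be absorbed. Hence $w=O(m)$.

At $t=0$ we have $m(0)=O(\varepsilon)$. The boundary term, the quadratic term and the tail $t'<-\tau/2$ of the integral defining $\xi$ are then all $O(\varepsilon^{1+\kappa})$. Thus $w(0)=\xi(\bar\jmath)+O(\varepsilon^{1+\kappa})$, or $\bar Y=O(\tau^2\varepsilon^\kappa)$.

The map is holomorphic in $(H,Y,c)$, so Cauchy's estimates give Eq. (5) with all derivatives. On real points it is a first return map of a flow, and hence an embedding. ∎

By Eq. (12), $H=e^{\Lambda-\mu t_R}+O(1/\Lambda)$. The map can therefore be read directly from successive interspike intervals.

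### Bifurcations of the limiting map: proof of (b)

The substitution $w=e^{-H}$ turns $F_c$ into the Gompertz map $w\mapsto e^{-c}w\ln(1/w)$. In the variable $H$, the fixed point is $e^c$ and its multiplier is $1-e^{-c}$. The multiplier crosses $-1$ at nonzero speed when $c=-\ln2$. There $\frac12F_c''^{\,2}+\frac13F_c'''=8/3>0$, so the doubling is nondegenerate and supercritical. It persists under Eq. (5).

Let $\mathbb D$ be the closed unit disc in the $Y$ plane. Say that an interval $J$ *covers* $J'$ if its endpoints are mapped strictly to opposite sides of $J'$. For a nearby three-dimensional map, every curve crossing $J\times\mathbb D$ then contains a subcurve whose image crosses $J'\times\mathbb D$. By compactness, every infinite chain of coverings is followed by an orbit.

For $-1\le c\le-0.99$, take $J_1=[0.016,0.95]$ and $J_2=[1.05,3.1]$. Direct evaluation gives

$$
F_c(0.016)>3.1,\qquad F_c(0.95),\,F_c(1.05)<0.012,\qquad F_c(3.1)>0.96 .
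$$

Thus $J_1$ covers both intervals and $J_2$ covers $J_1$.

For $c<-1$, use the two zeros of $F_c$ as the inner endpoints. Choose the right endpoint large, and then the left endpoint near zero. The same coverings hold. Their transition matrix has spectral radius $(1+\sqrt5)/2$, which proves (b). ∎

Part (c) rests on copies of the quadratic family $q_a(X)=a-X^2$ near $c=-1$.

**Lemma 2.** *There are $\rho_n\to0$ and $\delta_n\to0$ such that, under*

$$
H=1+\delta_nX,\qquad c=-1+\rho_n-\tfrac12\delta_n^2a,
$$

*the iterate $F_c^{\,n+2}$ converges to $q_a(X)$ uniformly on compact complex sets.*

*Proof.* Put $\rho=1+c$, so that $F_c(1)=\rho$. For $0\le\rho\le1/2$, define $H_0=1$ and $H_k>1$ by $F_c(H_k)=H_{k-1}$. Then $H_1>2$ and $H_k-H_{k-1}=1-\rho+\ln H_k>1$. Thus $H_k\ge k+1$.

The value $F_c^2(1)=2\rho-1-\ln\rho$ tends to infinity as $\rho\to0$ and is less than 1 at $\rho=1/2$. It therefore equals $H_n$ at some $\rho_n$, and necessarily $\rho_n\le e^{-n-1}$. Fix the $H_k$ at this parameter and set

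$$
D_n=\prod_{k=1}^n\Big(1-\frac1{H_k}\Big)\ge\frac1{n+1},\qquad \delta=\delta_n=\frac{2\rho_n}{D_n}.
$$

Taylor expansion gives

$$
F_c(H)=\rho_n\Big[1-\frac{\delta}{D_n}q_a(X)+O(n\delta^2)\Big],\qquad F_c^2(H)=H_n+\frac{\delta}{D_n}q_a(X)+O(n^2\delta^2).
$$

Each further step sends $H_k+y$ to $H_{k-1}+(1-1/H_k)y+O(|y|^2+\delta^2)$, with $y=O(n\delta)$. After $n$ steps we reach $1+\delta q_a(X)+O(n^3\delta^2)$. Finally, $n^3\delta_n\to0$. ∎

The windows $0\le a\le2$ have width $o(\rho_n)$ in $c$. We can therefore fix $N$ disjoint windows with $n$ as large as needed, and then take $L$ large. In each window, the rescaled iterate $T_a=P^{n+2}$ is as close as we wish to $(q_a(X),0)$ on any prescribed bounded complex domain. The bias is a decreasing affine function of $a$.

Near any $a_0\in(0,2)$, choose $X_0>a_0$ with $X_0^2-X_0<a_0$. The box $\mathcal B=[-X_0,X_0]\times\mathbb D$ is then mapped into its interior, and its flow tube is our trapping region. Return times are bounded above and below at fixed $L$, so it suffices to prove (c) for $T_a$.

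**Lemma 3.** *Suppose $q=q_{a_0}$ has a nonrepelling cycle, and let $W$ be an open set meeting it. If $T$ is sufficiently $C^2$-close to $(q,0)$, the volume of points of $\mathcal B$ that avoid $W\times\mathbb D$ for $m$ iterates decays exponentially in $m$.*

*Proof.* We use standard facts about quadratic maps [10]: the cycle attracts the critical point, its basin is dense in $[-X_0,X_0]$, and all other cycles repel. Shrink $W$ slightly. By Mañé's theorem [10], the compact set of points that never enter $W$ is uniformly expanding.

This set has a neighbourhood $\mathcal N$, at positive distance from the cycle, on whose closure $|(q^k)'|>3$ for some $k$. For $T$ close to $(q,0)$, all points outside $\mathcal N\times\mathbb D$ enter the original $W\times\mathbb D$ in bounded time.

Consider nearly horizontal curves of bounded curvature, with length between $l$ and $2l$ for a fixed small $l$. If such a curve meets $\mathcal N\times\mathbb D$, then $T^k$ expands it by at least 2. Cut its image into curves of the same kind, discard those missing $\mathcal N\times\mathbb D$, and repeat.

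Since the basin is dense, every curve has a discarded descendant within a bounded number of generations. Uniform expansion gives bounded distortion, so a fixed fraction of its length is lost in that time. The surviving length decays exponentially. Integrating over horizontal segments proves the lemma. ∎

### Type-I intermittency

At $a=7/4$, the map $g=q_a^3$ satisfies

$$
g(X)-X=[q_a(X)-X]\Big(X^3-\tfrac12X^2-\tfrac94X+\tfrac18\Big)^2 .
$$

The roots of the cubic form the cycle $p\approx0.055$, $p_1\approx1.747$, $p_2\approx-1.302$. The factorization gives $g'(p)=1$ and $g''(p)>0$. Also $\partial_aq_a^3(p)=1-2p_2+4p_1p_2<0$. This is a nondegenerate saddle-node, so $T_a^3$ has one at some $a_c$ near $7/4$.

Take the channel $[p-d,p+d]\times\mathbb D$ with small fixed $d$. A *laminar phase* is a maximal run of $T_a^3$-iterates in it. The channel contains an attracting invariant curve, which orbits approach exponentially along nearly vertical stable fibres [11]. On this curve the map is

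$$
X\mapsto X+A_1(a_c-a)+A_2(X-X_c)^2+\text{higher-order terms},\qquad A_1,A_2>0.
$$

For $a<a_c$, every orbit leaves the channel. The standard saddle-node estimate [12] shows that an orbit entering at a fixed distance to the left of $X_c$ takes

$$
\frac{\pi+o(1)}{\sqrt{A_1A_2(a_c-a)}}
$$

steps, and that no passage is asymptotically longer. Multiplying by the period of the bifurcating orbit gives the duration stated in the theorem. By Lemma 3, almost every orbit enters the channel infinitely often.

It remains to construct the invariant set. The map $g$ sends $[p,X_1]$ increasingly onto $[p,7/4]$, where $X_1=(7/4-\sqrt{7/4})^{1/2}\approx0.654$. Its only fixed point there is $p$. The points $y_1=-p_2$ and $y_2=(7/4-y_1)^{1/2}\approx0.669$ both lie in $(X_1,7/4)$, and $q(y_1)=q^2(y_2)=p$.

Pull these points back along this branch of $g$. We obtain two distinct points inside one fundamental domain in $(p,p+d)$. A neighbourhood of each is mapped diffeomorphically onto a neighbourhood of $p$ by an iterate of $q$.

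Choose an interval $J_0$ just to the left of $p$ that comprises three fundamental domains. Near the two pulled-back points there are disjoint intervals $J_1,J_2$ that cover $J_0$ under these iterates, with images to the left of $p$. These coverings persist for $T_a$.

For $a$ slightly below $a_c$, a curve crossing $J_0\times\mathbb D$ spans more than two fundamental domains of the channel map. One of its images therefore crosses both $J_1\times\mathbb D$ and $J_2\times\mathbb D$. Every sequence of the symbols 1 and 2 is consequently realized by an orbit that alternates full laminar phases with the two corresponding bursts. These orbits form an invariant set of positive entropy. This proves (c1).

### Transient chaos

Fix $a_0$ slightly above $7/4$, so that $q_{a_0}$ has an attracting cycle of period three. Let $W$ be a small trapping neighbourhood of it. For $a$ near $a_0$, the map $T_a$ has a stable cycle that attracts $W\times\mathbb D$. Lemma 3 shows that it captures almost every point of $\mathcal B$, with exponentially decaying survival volume.

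An interval map with period three has an iterate under which two disjoint intervals each cover both [10]. These coverings persist, so $T_a$ has positive entropy. The entropy is carried by the maximal invariant set outside $W\times\mathbb D$.

That set lies in $\mathcal N\times\mathbb D$, where an iterate of $T_a$ expands a horizontal cone. Moreover, $T_a$ contracts all two-dimensional areas, because its derivative is close to a matrix of rank at most one. The set is therefore hyperbolic. This proves (c2).

### Period doubling

The two theorems used below require the limiting map to depend on a transverse coordinate. We arrange this by adding an auxiliary variable:

$$
\widetilde T_a(X,Y,Z)=\big(T_a(X,Y)+(Z,0),\ \beta Z\big), \tag{13}
$$

with $\beta>0$ small. This is an embedding close to $(a-X^2+Z,\,0,\,0)$. All its compact invariant sets lie in the attracting subspace $Z=0$, where it equals $T_a$.

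The Feigenbaum fixed point of renormalization is hyperbolic, and the quadratic family crosses its stable manifold transversally [13]. Collet, Eckmann and Koch [14] extend this structure to analytic maps in any dimension, near maps whose first component is a function of $X^2-Z$ and whose other components vanish.

Together these results give the following statement. Every real analytic family sufficiently close to $(a-X^2+Z,0,0)$ on a fixed complex domain has parameters $a_k\to a_\infty$ at which a stable cycle of period $2^k$ doubles, for all large $k$. Furthermore, $|a_k-a_\infty|^{1/k}\to1/\delta_F$.

Our estimates were made on complex domains, so the statement applies to Eq. (13), and hence to $T_a$. Since $E$ is affine in $a$, this proves (c3).

### Strange attractors

We use the main theorem of Wang and Young [15]. It concerns a $C^3$ family of maps from an interval times a ball into the interval, and assumes three things at some parameter $a_*$:

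- The restriction to the interval is a Misiurewicz map. A quadratic map whose critical point lands on a repelling fixed point qualifies.
- The parameter unfolds the critical orbit transversally.
- Some transverse derivative is nonzero at the critical point.

Then every family of embeddings sufficiently $C^3$-close to this singular family has an SRB measure for a set of parameters of positive measure.

Apply the theorem to $a-X^2+Z$ on a small transverse ball. The third hypothesis is immediate. The point $-q_a^2(0)=a^2-a$ is fixed precisely when

$$
a\,(a^3-2a^2+2a-2)=0 .
$$

The cubic is strictly increasing and has a simple root $a_*\approx1.544$. At $a_*$ the critical point lands on a fixed point with multiplier $-2(a_*^2-a_*)<-1$. This gives the first hypothesis, and simplicity of the root gives the second.

Hence $\widetilde T_a$ has an SRB measure for a set of $a$ of positive measure. The measure and its unstable manifolds lie in $Z=0$, so it is an SRB measure for $T_a$. It has a positive Lyapunov exponent, and area contraction makes the other two negative.

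An ergodic component of such a measure describes a set of initial states of positive volume [16]. Passing to the flow adds one zero exponent. This proves (c4) and completes the proof of the theorem. ∎

## IV. Conclusions

Type-I intermittency, transient chaos and an infinite period-doubling cascade occur for every active particle memristor of the form (2), once it is placed in a suitable circuit. For thin-walled devices, including that of Ref. [3], a small capacitor and a large inductor suffice. The same circuits have strange attractors for a set of biases of positive measure.

The theorem also locates the onset of chaos. Regular spiking first doubles its period at

$$
E=V^*+\frac{\mu Q}{\Lambda}-\frac{\mu Q\ln2}{\Lambda^2}+O(\Lambda^{-3}),\qquad \Lambda\sim\ln L .
$$

A further reduction of the bias by $0.3\,\mu Q/\Lambda^2$ gives positive entropy. The constants are determined by a single orbit of the memristor and capacitor at fixed current.

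The result is asymptotic, and we have not computed the thresholds on $C$ and $L$. It therefore does not certify the particular circuit $L=20$, $C=0.005$, or the transition voltages reported in Ref. [3]. Our transitions occur in narrow windows just above $V^*$, whereas the intermittency and transient chaos of Ref. [3] were observed at negative bias. The proof applies unchanged at any other capacitance for which Eq. (6) has an admissible loop.
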